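\documentclass[12pt]{amsart}

\usepackage{amssymb,amscd}

\def\opn#1#2{\def#1{\operatorname{#2}}}
\opn\gp{gp} \opn\conv{conv} \opn\inte{int} \opn\Hom{Hom}
\opn\RHom{RHom} \opn\End{End} \opn\Tor{Tor} \opn\Perf{Perf}
\opn\Ker{Ker}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\cc{{\bf c}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}

\begin{document}

\title[The nilpotence conjecture via open cones]
{A short proof of the nilpotence conjecture\\
in $K$-theory of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gubeladze's theorem that dilations act
nilpotently on the reduced $K$-groups of monoid algebras. A
Mayer--Vietoris sequence for open convex cones reduces the theorem
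to the case of a half-space. The proof uses neither cyclic homology
nor resolution of singularities, and it works over every regular
coefficient ring.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{\emph{The conjecture}}
A ring $R$ is called \emph{$K$-regular} if
\begin{equation}\label{QUILLEN}
K_p(R)=K_p(R[T_1,\ldots,T_n]),\qquad p\in\ZZ,\ n\in\NN.
\end{equation}
Regular rings, and fields in particular, are $K$-regular: for
$p\ge0$ this is Quillen's theorem \cite{Q}, and for $p<0$ both sides
vanish. When the polynomial ring is replaced by the coordinate ring
of a singular affine toric variety, the equality can fail already
for $p=1$. Gubeladze conjectured that dilations remove the
discrepancy.

Call a monoid \emph{positive} if it is commutative, cancellative,
torsion free and has no nontrivial units. For such a monoid $M$ and
$c\in\NN$, let $c_*$ be the endomorphism of $K_p(R[M])$ induced by
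$m\mapsto m^c$, $m\in M$.

\begin{conjecture}[{\cite[Conjecture 1.1]{Gu3}}]\label{conj}
If $R$ is a commutative regular ring, $M$ is a positive monoid and
$c_1,c_2,\ldots$ are integers $\ge2$, then each $x\in K_p(R[M])$
satisfies $(c_1\cdots c_j)_*(x)\in K_p(R)$ for $j\gg0$.
\end{conjecture}

The conjecture was settled in several stages.

\noindent$\bullet$ Gubeladze proved it for $p=0$ as a consequence of
\cite{Gu1}, and for simplicial monoids in all degrees
\cite[Theorem 6.4]{Gu2}.

\noindent$\bullet$ The case of a field of characteristic $0$ is the
main theorem of \cite{Gu3}. It is proved there by pyramidal descent,
the action of Witt vectors, Corti\~nas' KABI theorem \cite{Cor}, and
a finiteness theorem for the Hochschild homology of certain matrix
rings. Regular $\QQ$-algebras are treated in \cite{Gu4}.

\noindent$\bullet$ Corti\~nas, Haesemeyer, Walker and Weibel
\cite{CHWW1} gave a second proof for fields of characteristic $0$,
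the shortest previous one known to us. It starts from the
description of the fiber of $K\to KH$ by cyclic homology and $cdh$
cohomology, which rests on \cite{Cor} and resolution of
singularities. It then compares both $cdh$ cohomology and dilated
Hochschild homology with Danilov's differential forms.

\noindent$\bullet$ Using topological cyclic homology, the same
authors settled positive characteristic \cite{CHWW2} and mixed
characteristic \cite{CHWW3}. The latter paper also covers
$K$-regular rings satisfying certain flatness conditions.

\subsection{\emph{Main result and its proof}}
We prove the following statement. It contains
\cite[Theorem 1.2]{Gu3} and all of Conjecture \ref{conj}.

\begin{theorem}\label{yes}
Let $R$ be a $K$-regular ring, $M$ a positive monoid, $p$ an
integer, and $\cc=(c_1,c_2,\ldots)$ a sequence of integers $\ge2$.
For each $x\in K_p(R[M])$ there is $j_0$ such that
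$(c_1\cdots c_j)_*(x)\in K_p(R)$ for all $j>j_0$.
\end{theorem}

From $K$-theory we use only the hypothesis (\ref{QUILLEN}),
compatibility with filtered colimits, and the additivity and
localization theorems.

The idea is as follows. In the limit over the dilations the lattice
$\gp(M)$ becomes a dense subgroup $\Gamma$ of a real vector space,
and it suffices to treat the monoids $(C\cap\Gamma)\cup\{0\}$ with
$C$ an open convex cone. If $C$ is not a half-space, we stretch it in
two opposite directions $\pm t$. The four cones
$$
C,\qquad C+\RR_+t,\qquad C-\RR_+t,\qquad C+\RR t
$$
give a Mayer--Vietoris sequence, because the $\Tor$-groups involved
are the homology groups of contractible posets. The last cone is
handled by induction. Hence a nontrivial $K$-class survives on one of
the two middle cones, and by Zorn's lemma it survives on a
half-space. But for a half-space the theorem follows from
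(\ref{QUILLEN}) by a Euclidean algorithm.

\subsection{\emph{Sources of the ideas}}
The reduction to open cones in Section \ref{sufficiency} is
Gubeladze's \cite[\S3]{Gu2}; he derived it from Suslin--Wodzicki
excision \cite{SuW}. Theorem \ref{MV} is due to Land and Tamme
\cite{LT}, following \cite{Ta}. Lemma \ref{perron} is classical
\cite{Z,E}. We include proofs of all three.

The new part is Proposition \ref{square} and its use in Theorem
\ref{cones}. Its closest predecessor is in \cite{Gu2}, where two
affine toric charts are glued to a non-affine variety and Thomason's
Mayer--Vietoris sequence is applied. Here the ring of global
functions takes the place of that variety. The vanishing of
$\Tor$-groups which permits this is analogous to the
$\Tor$-independence of perfect rings in characteristic $p$
\cite[\S3]{BS}. Monoid rings of cones with dense exponents are also
studied, for other purposes, in \cite{KZ}. Finally, the passage to a
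half-space resembles the reduction to valuation rings in $cdh$
arguments, as in \cite{KM}.

The argument is not effective, and it does not address the question
in \cite[\S1.3]{Gu3} of a bound independent of $x$.

\subsection{Organization of the paper.}
Section \ref{prelim} collects the facts on cones and monoids. Section
\ref{sufficiency} reduces Theorem \ref{yes} to open cones. Section
\ref{stretch} establishes the Mayer--Vietoris sequence for cones, and
Section \ref{end} completes the proof.

\subsection{Conventions.}
Rings are associative and unital, and $K$-theory is nonconnective.
The ring $R$ and the sequence $\cc$ of Theorem \ref{yes} are fixed
throughout, and $d_j=c_1\cdots c_j$. From now on monoids are written
additively. We write $\ZZ_+$ and $\RR_+$ for the nonnegative integers
and reals.

A positive monoid $M$ is called \emph{$K$-trivial} if
$K_p(R)\to K_p(R[M])$ is bijective for all $p$. Equivalently, the
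augmentation $R[M]\to R$, which kills the nontrivial monomials, is
bijective on all $K$-groups. By (\ref{QUILLEN}), the monoids
$\ZZ_+^r$ and their filtered unions are $K$-trivial.

\section{Cones and monoids}\label{prelim}

The elementary convex geometry used here can be found in
\cite[Chapters 1 and 2]{BrGu}.

\subsection{\emph{Dilated lattices}}\label{lattices}
For a submonoid $M$ of a real vector space put
$M^\cc=\bigcup_jd_j^{-1}M$. A \emph{dilated lattice} in a
finite-dimensional real vector space $V$ is a subgroup
$\Gamma=L^\cc$, where $L\subset V$ is a lattice of full rank. It has
two properties:
\begin{itemize}
\item[(D1)] $\Gamma$ is dense in $V$;
\item[(D2)] for every finite set $S\subset\Gamma$ there are
arbitrarily large $N\in\NN$ with $N^{-1}S\subset\Gamma$.
\end{itemize}
For (D2), choose $j$ with $S\subset d_j^{-1}L$ and take $N=d_k/d_j$,
$k\gg j$.

\subsection{\emph{Open cones}}\label{opencones}
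An \emph{open cone} is a nonempty open set
$C\subset V\setminus\{0\}$ that is closed under addition and under
multiplication by positive reals. It need not be rational or
polyhedral, and it may contain affine lines. For instance, the
\emph{half-space} $\{\ell>0\}$ of a linear form $\ell\ne0$ is an open
cone. Being open and convex, $C$ is the interior of its closure
$\overline C$, and by the separation theorem it lies in a half-space.
We let $\lambda(C)$ be the dimension of the linear subspace
$\overline C\cap-\overline C$.

Given a dilated lattice $\Gamma\subset V$, we have the positive
monoid
$$
\Gamma(C)=(C\cap\Gamma)\cup\{0\}.
$$
The kernel of the augmentation $R[\Gamma(C)]\to R$ is denoted by
$I(C)$. By (D1), the set $C\cap\Gamma$ contains arbitrarily short
vectors.

\subsection{\emph{Faces}}\label{faces}
Let $M$ be a finitely generated positive monoid. Then $\RR_+M$ is a
pointed polyhedral cone in $\RR\otimes\gp(M)$. It is the disjoint
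union of $\{0\}$ and the relative interiors $\inte(F)$ of its nonzero
faces $F$. For each such face, $\inte(F)$ is an open cone in the
linear span of $F$, and $\Gamma_F=\gp(M\cap F)^\cc$ is a dilated
lattice in this span.

\begin{lemma}\label{interior}
$M^\cc\cap\inte(F)=\Gamma_F\cap\inte(F)$.
\end{lemma}

\begin{proof}
Clearly $M^\cc\cap F\subset\Gamma_F$. Conversely, let
$\gamma\in\Gamma_F\cap\inte(F)$ and let $m_1,\ldots,m_r$ generate
$M\cap F$. Consider the affine space
$E=\{a\in\RR^r:\sum a_im_i=\gamma\}$. It contains a point of
$(\ZZ^\cc)^r$, and it is parallel to a subspace spanned by integer
vectors. So the points of $(\ZZ^\cc)^r$ are dense in $E$. Since
$\gamma\in\inte(F)$, the space $E$ also meets the open positive
orthant. Hence $\gamma=\sum a_im_i$ with positive $a_i\in\ZZ^\cc$,
and $\gamma\in M^\cc$.
\end{proof}

\subsection{\emph{Totally ordered groups}}

\begin{lemma}\label{perron}
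The monoid of nonnegative elements of a totally ordered abelian group
is a filtered union of monoids $\ZZ_+^r$. In particular, it is
$K$-trivial.
\end{lemma}

\begin{proof}
We must place a finite set $S$ of positive elements in a submonoid
$\ZZ_+^r$. The group generated by $S$ is free, and it has a basis
$e_1,\ldots,e_r$ of positive elements. Replacing $e_i$ by $e_i-e_k$,
where $e_i>e_k$, gives another such basis, which generates a larger
monoid. So it is enough to show that finitely many such moves make
the coordinates of one positive element $v=\sum a_ie_i$ nonnegative.

Suppose the smallest coordinate $a_k$ is negative. The largest one,
$a_i$, is positive. Subtract the smaller of $e_i,e_k$ from the
larger. This replaces one of $a_i,a_k$ by $a_i+a_k$, which lies
strictly between them, and leaves the other coordinates unchanged.
Thus either $\max a-\min a$ decreases, or it stays the same and fewer
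coordinates are equal to $\max a$ or $\min a$. Hence the process
stops.
\end{proof}

\section{Sufficiency of open cones}\label{sufficiency}

\subsection{\emph{Mayer--Vietoris squares}}

\begin{theorem}[{\cite[Corollary 1.4]{LT}}]\label{MV}
Assume that a commutative square of rings
$$
\begin{CD}
A@>>>A_-\\
@VVV@VVV\\
A_+@>>>A_0
\end{CD}
$$
satisfies the conditions:
\begin{itemize}
\item[(i)] the sequence $0\to A\to A_+\oplus A_-\to A_0\to0$, with
the difference map on the right, is exact;
\item[(ii)] the multiplication map $A_+\otimes_AA_-\to A_0$ is
bijective, and $\Tor^A_q(A_+,A_-)=0$ for $q>0$.
\end{itemize}
Then there is a long exact sequence
$$
\cdots\to K_{p+1}(A_0)\to K_p(A)\to K_p(A_+)\oplus K_p(A_-)\to
K_p(A_0)\to\cdots
$$
\end{theorem}

We recall the argument of \cite{LT} in this special case. It uses the
localization theorem \cite{TT,Sch}: if
$\mathcal A\to\mathcal B\to\mathcal C$ are functors of derived
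categories, given by complexes of bimodules, such that
$\mathcal A\to\mathcal B$ is fully faithful and
$\mathcal B/\mathcal A\to\mathcal C$ is an equivalence up to direct
summands, then their $K$-groups form a long exact sequence.

\begin{proof}
Let $\Lambda=\left(\begin{smallmatrix}A_-&A_0\\0&A_+
\end{smallmatrix}\right)$. Its rows $P_-=(A_-\ A_0)$ and
$P_+=(0\ A_+)$ are projective right $\Lambda$-modules with
$$
\End(P_\pm)=A_\pm,\qquad\Hom(P_+,P_-)=A_0,\qquad\Hom(P_-,P_+)=0.
$$
By additivity, $K_p(\Lambda)=K_p(A_+)\oplus K_p(A_-)$. Let
$\iota\colon P_+\to P_-$ correspond to $1\in A_0$. Its mapping cone
$X$ is a complex of $A$-$\Lambda$-bimodules. Let $Y$ be the
$\Lambda$-$A_0$-bimodule of columns of length $2$ over $A_0$. Consider
the functors between the categories of perfect complexes
$$
\Perf(A)\xrightarrow{\ -\otimes_AX\ }\Perf(\Lambda)
\xrightarrow{\ -\otimes_\Lambda Y\ }\Perf(A_0).
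$$
Up to a sign on $K_p(A_+)$, they induce the maps in the required
sequence. So we only have to check that the localization theorem
applies.

The complex $\RHom(X,X)$ is $A_+\oplus A_-\to A_0$, so the first
functor is fully faithful by (i). The second functor sends $\iota$ to
the identity of $A_0$. It therefore factors through the quotient
$\mathcal Q=\Perf(\Lambda)/\Perf(A)$, which is generated by
$P_+\cong P_-$. It remains to see that the graded morphisms from
$P_-$ to $P_+$ in $\mathcal Q$ map bijectively onto $A_0$.

By \cite[Theorem 2.1]{N}, these morphisms can be computed in the
quotient of the unbounded derived category of $\Lambda$ by the
localizing subcategory generated by $X$. Thus they form the homology
of $\RHom(P_-,Z)$, where $Z$ is the cone of the evaluation map
$\RHom(X,P_+)\otimes^L_AX\to P_+$; note that $\RHom(X,Z)=0$. Since
$$
\RHom(X,P_+)=A_+[-1],\quad\RHom(P_-,X)=A_-,\quad\RHom(P_-,P_+)=0,
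$$
we get $\RHom(P_-,Z)=A_+\otimes^L_AA_-$. Up to sign, the tensor
$a_+\otimes a_-$ represents the morphism $a_+\iota^{-1}a_-$, whose
image in $A_0$ is $a_+a_-$. So the required bijectivity is condition
(ii).
\end{proof}

\subsection{\emph{Excision}}
Let $\Gamma\subset V$ be a dilated lattice and $C\subset V$ an open
cone.

\begin{lemma}\label{excision}
Assume that a ring homomorphism $R[\Gamma(C)]\to B$ maps $I=I(C)$
bijectively onto a two-sided ideal of $B$. Then $\Gamma(C)$ is
$K$-trivial if and only if $K_p(B)\to K_p(B/I)$ is bijective for all
$p$.
\end{lemma}

\begin{proof}
Put $A=R[\Gamma(C)]$. For a finite set $S\subset C\cap\Gamma$ and a
short enough vector $s\in C\cap\Gamma$ we have $S-s\subset C$. Hence
$I=I^2$, and $I$ is a filtered union of principal monomial ideals.
These are free $A$-modules, so $I$ is flat. From $I=I^2$ we get
$I\otimes_A(B/I)=0$, and then flatness gives
$$
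I\otimes_AB=I\otimes_AI=I^2=I.
$$
Tensoring the flat resolution $0\to I\to A\to R\to0$ with $B$, we see
that the square with $A_+=R$, $A_-=B$, $A_0=B/I$ satisfies condition
(ii) of Theorem \ref{MV}. Condition (i) is clear. By the resulting
long exact sequence, $K_*(A)\to K_*(R)$ is bijective if and only if
$K_*(B)\to K_*(B/I)$ is.
\end{proof}

\subsection{\emph{The reduction}}

\begin{proposition}\label{sufficient}
Theorem \ref{yes} holds if the monoids $\Gamma(C)$ are $K$-trivial
for all dilated lattices $\Gamma$ and all open cones $C$.
\end{proposition}

\begin{proof}
The element $x$ comes from a finitely generated submonoid, so we may
assume that $M$ is finitely generated. The group $K_p(R[M^\cc])$ is
the colimit of the sequence
$$
K_p(R[M])\xrightarrow{(c_1)_*}K_p(R[M])\xrightarrow{(c_2)_*}\cdots
$$
It is therefore enough to show that $M^\cc$ is $K$-trivial.

List the nonzero faces $F_1,\ldots,F_q$ of $\RR_+M$ in order of
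nondecreasing dimension. Let $J_i\subset R[M^\cc]$ be the $R$-span of
the monomials lying in $\bigcup_{k>i}\inte(F_k)$. This is an ideal,
because the sum of a point of $\inte(F_k)$ and a point of $\RR_+M$
lies in the interior of a face containing $F_k$. Put
$B_i=R[M^\cc]/J_i$, so that $B_0=R$ and $B_q=R[M^\cc]$.

Let $\Gamma=\Gamma_{F_i}$ and $C=\inte(F_i)$. By Lemma
\ref{interior}, there is a homomorphism $R[\Gamma(C)]\to B_i$ which
maps $I(C)$ bijectively onto the kernel of $B_i\to B_{i-1}$. By Lemma
\ref{excision}, each of the maps $B_q\to\cdots\to B_0$ is bijective
on $K$-groups.
\end{proof}

\section{Stretching a cone}\label{stretch}

In this section we fix a dilated lattice $\Gamma\subset V$, an open
cone $C\subset V$, and a vector $t\in V$ with
$\pm t\notin\overline C$. Put
$$
C_+=C+\RR_+t,\qquad C_-=C-\RR_+t,\qquad C_0=C+\RR t.
$$
These are open cones, since $C$ does not meet the line $\RR t$. We
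have $C_+\cup C_-=C_0$ and, by convexity of $C$, also
$C_+\cap C_-=C$.

\begin{proposition}\label{square}
The square formed by $A=R[\Gamma(C)]$, $A_\pm=R[\Gamma(C_\pm)]$ and
$A_0=R[\Gamma(C_0)]$ satisfies the conditions of Theorem \ref{MV}.
\end{proposition}

\begin{proof}
Condition (i) follows from the two equalities above. We prove (ii).

\medskip\noindent\emph{Step 1.} For $\gamma\in\Gamma$ consider the
poset
$$
P_\gamma=\{u\in\Gamma(C_+)\ :\ \gamma-u\in\Gamma(C_-)\},\qquad
u\le v\iff v-u\in\Gamma(C).
$$
All four rings are free $R$-modules. So $\Tor_*^A(A_+,A_-)$ is the
homology of the bar complex with terms
$A_+\otimes_RA^{\otimes q}\otimes_RA_-$, which is graded by $\Gamma$.
A monomial $u\otimes m_1\otimes\cdots\otimes m_q\otimes v$ of degree
$\gamma$ is the same thing as a chain
$$
u\le u+m_1\le\cdots\le u+m_1+\cdots+m_q
$$
in $P_\gamma$. Thus the degree $\gamma$ part of the bar complex is
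the chain complex of the nerve of $P_\gamma$ with coefficients in
$R$, and the multiplication map to $A_0$ is its augmentation.

If $\gamma\notin\Gamma(C_0)$, then $P_\gamma$ is empty. Also
$P_0=\{0\}$, because $\Gamma(C_0)$ has no nontrivial units. It
remains to show that $P_\gamma$ is contractible for
$\gamma\in C_0\cap\Gamma$.

The set $U=C_+\cap(\gamma-C_-)$ is open and convex. It is nonempty:
if $\gamma=y+at$ with $y\in C$, then $U$ contains
$\frac12y+\max(a,0)\,t$. By (D1) we can fix a point
$w\in U\cap\Gamma$. Observe that
$$
U\cap\Gamma\ \subset\ P_\gamma\ \subset\
(U\cap\Gamma)\cup\{0,\gamma\}.
$$
It suffices to show that the inclusion of every finite subposet
$Q\subset P_\gamma$ is null-homotopic. We use the fact that two
order-preserving maps $f,g$ with $f\le g$ are homotopic
\cite[\S1]{Q}.

\medskip\noindent\emph{Step 2.} We first move $Q$ into $U$. Let
$s\in C\cap\Gamma$ be short. If $0\in Q$, then $\gamma\in C_-$, and
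so $s\in U$. Likewise, if $\gamma\in Q$, then $\gamma-s\in U$. Define
$f\colon Q\to P_\gamma$ by sending $0$ to $s$ and fixing the other
elements. Define $g$ by sending $\gamma$ to $\gamma-s$ and letting
$g=f$ elsewhere. The relation $u<v$ is the open condition $v-u\in C$,
so $f$ and $g$ preserve the order if $s$ is short enough. We have
$u\le f(u)\ge g(u)$ for all $u\in Q$. Replacing $Q$ by $g(Q)$, we may
assume that $Q\subset U$.

\medskip\noindent\emph{Step 3.} Now we contract $Q$ to $w$ along
straight lines. The set $\Delta=\conv(Q\cup\{w\})$ is a compact
subset of $U$. Choose $s\in C\cap\Gamma$ with $\Delta+s\subset U$. By
(D2) there is $N\in\NN$ such that
$$
\frac{w-u}N\in\Gamma\quad\text{and}\quad s-\frac{w-u}N\in C
\qquad\text{for all }u\in Q.
$$
For $0\le i\le N$ put $h_i(u)=u+\frac iN(w-u)$. The maps $h_i$ and
$h_i+s$ take $Q$ to $U\cap\Gamma$. They preserve the order, because
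$h_i(v)-h_i(u)=(1-\frac iN)(v-u)$. By the choice of $N$,
$$
h_i\ \le\ h_i+s\ \ge\ h_{i+1},\qquad 0\le i<N.
$$
Hence the inclusion $h_0$ is homotopic to the constant map $h_N$.
\end{proof}

\section{From half-spaces to all cones}\label{end}

Fix a dilated lattice $\Gamma\subset V$.

\begin{lemma}\label{half}
If $H=\{\ell>0\}$ is a half-space, then $\Gamma(H)$ is $K$-trivial.
\end{lemma}

\begin{proof}
Extend $\ell$ to a basis $\ell=\ell_1,\ldots,\ell_n$ of the dual
space, and order $\Gamma$ lexicographically by these coordinates. Let
$T$ and $T'$ be the monoids of nonnegative elements of $\Gamma$ and
of $\Gamma\cap\Ker\ell$. Then $I(H)$ is an ideal of $R[T]$ with
quotient $R[T']$. Both $T$ and $T'$ are $K$-trivial by Lemma
\ref{perron}, so $R[T]\to R[T']$ is bijective on $K$-groups. Now apply
Lemma \ref{excision}.
\end{proof}

By Proposition \ref{sufficient}, the next result completes the proof
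of Theorem \ref{yes}.

\begin{theorem}\label{cones}
The monoid $\Gamma(C)$ is $K$-trivial for every open cone
$C\subset V$.
\end{theorem}

\begin{proof}
We use descending induction on $\lambda(C)\le\dim V$, so we assume
the theorem for all open cones with a larger value of $\lambda$.

Suppose that $x\ne0$ lies in the kernel of the augmentation
$K_p(R[\Gamma(C)])\to K_p(R)$. Consider the open cones $D\supset C$
for which the image $x_D\in K_p(R[\Gamma(D)])$ of $x$ is nonzero.
Since $K$-theory commutes with filtered colimits, this family is
closed under unions of chains. By Zorn's lemma it has a maximal
member $D$.

Choose a half-space $H\supset D$. By Lemma \ref{half} we have
$D\ne H$. As $D$ is the interior of $\overline D$, there is a vector
$t\in H\setminus\overline D$. Also $-t\notin\overline D$, because
$-t\notin\overline H$. So we can form the cones $D_+,D_-,D_0$ of
Section \ref{stretch}.

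The closure of $D_0$ contains $\overline D$ and the line $\RR t$.
Hence $\lambda(D_0)>\lambda(D)\ge\lambda(C)$, and $\Gamma(D_0)$ is
$K$-trivial by induction. In particular, the map
$K_{p+1}(R[\Gamma(D_+)])\to K_{p+1}(R[\Gamma(D_0)])$ is surjective.
By Proposition \ref{square} and Theorem \ref{MV}, the map
$$
K_p(R[\Gamma(D)])\to K_p(R[\Gamma(D_+)])\oplus K_p(R[\Gamma(D_-)])
$$
is then injective. So $x_{D_+}\ne0$ or $x_{D_-}\ne0$. But both cones
$D_\pm$ are strictly larger than $D$, since
$\pm t\in\overline{D_\pm}$. This contradicts the maximality of $D$.
\end{proof}

\end{document}
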